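# Five Electronic Bound States of the Soliton in the Su-Schrieffer-Heeger Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the electronic levels of the selfconsistent soliton in the Su-Schrieffer-Heeger (SSH) model without a continuum approximation. For every coupling $0<\lambda<2/\pi$, we prove that the soliton binds at least five states: the mid-gap state, a pair outside the bands, and a second pair inside the gap. At weak coupling there are exactly five. We obtain both binding energies and the acoustic component of the order parameter, with relative errors that are smaller than any power of $\lambda$. The outer levels have the exponent $\beta=(\sqrt{5-8\lambda}-1)/2$, which corrects the values found in continuum theories.

## §1. Introduction

The SSH model [1] describes trans-polyacetylene by electrons hopping on a deformable chain. Its continuum limit, the Takayama-Lin-Liu-Maki (TLM) model [2], has a reflectionless soliton with a single bound state. Lattice effects are measured by $\delta=a/\xi=\Delta_0/2t_0$, where $a$ is the lattice constant, $\xi$ the soliton width, $2\Delta_0$ the gap and $4t_0$ the total band width.

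Shirasaki [3] extended the TLM model to first order in $\delta$. He recovered Maki's acoustic distortion $-\frac12\delta\Delta_0\,\mathrm{sech}^2(x/\xi)$. He found three bound states, at $0$ and $\pm2t_0(1+\delta^2\beta^2/2)$, with $\beta=(\sqrt5-1)/2$. As reported in ref. 3, the finite-band calculation of Kurita, Ono and Wada replaces $\frac12$ by $\frac12-\frac78\lambda$, so that $\beta\simeq(\sqrt{5-7\lambda}-1)/2$. Ref. 3 also reports that Fu, Shuai, Liu, Sun and Hicks found two further levels in the gap numerically. Its own theory does not contain these levels.

On the rigorous side, Kennedy and Lieb proved dimerization [4]. Garcia Arroyo and Séré proved that a soliton exists [5], and Gontier, Kouande and Séré proved that its tails decay exponentially [6]. To our knowledge, no level other than the mid-gap one has been established for the selfconsistent lattice soliton.

The purpose of this paper is to prove that both additional pairs exist at every coupling (Theorem 1), and to find the complete discrete spectrum at weak coupling (Theorem 2). In §2 we reduce the model to one sublattice. In §3 we derive sum rules from the selfconsistency condition. The bound states are treated in §4 and the extended states in §5.

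## §2. Reduction of the Su-Schrieffer-Heeger Model to One Sublattice

We set $t_0=1$. Let $t_n>0$ be the transfer integral of the bond $(n,n+1)$, and let $T$ be the hopping matrix. With spring constant $K$ and electron-lattice coupling $\alpha$, the adiabatic energy at half filling is
$$\frac\mu2\sum_n(t_n-t_*)^2-\mathrm{Tr}|T|,\qquad \mu=\frac K{\alpha^2}=\frac2{\pi\lambda}.$$
The constant $t_*$ accounts for the fixed chain length. It is chosen so that the dimerized states are $t_n=1\pm(-1)^n\delta$. The selfconsistency condition is
$$\mu(t_n-t_*)=2S_n,\qquad S_n=(\mathrm{sgn}\,T)_{n,n+1}.\tag{2.1}$$

Write $u_k=t_{2k}$ and $v_k=t_{2k+1}$. A *configuration* is a positive sequence for which $(u_k,v_k)-(1\pm\delta,1\mp\delta)$ is square summable as $k\to\pm\infty$. A *soliton* is a configuration that solves (2.1). It is *monotone* if $u_k$ is nondecreasing and $v_k$ is nonincreasing. By the main theorem of ref. 6, every soliton approaches its two limits exponentially.

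After an alternating change of sign, $T^2$ acts on the even sites as the matrix $J$ with
$$\langle f,Jf\rangle=\sum_k(u_kf_k-v_kf_{k+1})^2 .$$
Its essential spectrum is $[4\delta^2,4]$. The solution of $u_kf_k=v_kf_{k+1}$ grows at both ends, so $J$ is strictly positive. The corresponding solution on the odd sites decays and is the mid-gap state. Its occupation does not enter (2.1), so our results cover neutral and charged solitons alike. The other eigenvalues of $T$ are the two square roots of each eigenvalue of $J$.

Define
$$s=u+v,\quad y=u-v,\quad \sigma=2-s,\quad q=\delta^2-y^2/4,\quad b=1-\delta^2,$$
and $(\nabla f)_k=f_{k+1}-f_k$. Then $J=J_0+B$, with $J_0=b\nabla^*\nabla+4\delta^2$ and $B=\nabla^*A\nabla+V$, where
$$A_k=u_kv_k-b=q_k-\sigma_k+\tfrac14\sigma_k^2,\qquad V_k=\tfrac12(s_ky_k-s_{k-1}y_{k-1})-2(q_k+q_{k-1}).\tag{2.2}$$
Put $U_k=V_k+2(A_k+A_{k-1})$. The inner and outer band edges are governed by
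$$H_g=J-4\delta^2=\nabla^*uv\nabla+V,\qquad H_o=\nabla^*uv\nabla-U,\tag{2.3}$$
where $H_o$ is $4-J$ conjugated by $(-1)^k$.

**The dimerized state.** Let $\epsilon=2-2\cos p$ and $\Omega^2=b\epsilon+4\delta^2$. Let $\langle\cdot\rangle$ denote the average over $p$, and put $M_j=\langle\cos(jp)/\Omega\rangle$. With $M=J^{-1/2}$ we have
$$S_{2k}=u_kM_{kk}-v_kM_{k,k+1},\qquad S_{2k+1}=v_kM_{k+1,k+1}-u_kM_{k,k+1}.$$
For the dimerized state, (2.1) therefore reads
$$\mu=2(M_0+M_1),\qquad \nu:=\tfrac12\mu t_*=2M_1 .\tag{2.4}$$
The first equation has one root $0<\delta<1$ for each $0<\lambda<2/\pi$. For small $\lambda$,
$$\delta\simeq4e^{-1-1/2\lambda},\qquad t_*=1-2\lambda+O(\delta^2).$$

We also have $\Omega=(1+\delta)|1-ze^{ip}|$ with $z=(1-\delta)/(1+\delta)$. Successive Taylor coefficients of $(1-x)^{-1/2}$ have ratios in $[\frac12,1)$, so Parseval's formula gives $z/2\le M_1/M_0<z$. Since $t_*=2M_1/(M_0+M_1)$, we obtain
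$$\frac1{2(1+\delta)}\le\theta<\frac1{1+\delta},\qquad\theta:=t_*/b.\tag{2.5}$$

Let $h_j=\frac12\langle\epsilon^j/\Omega^3\rangle$. Integration by parts gives $4h_1-h_2=2\langle\sin^2p/\Omega^3\rangle=\nu/b$. The identity $\Omega^2=\epsilon+\delta^2(4-\epsilon)$ gives $h_2+\delta^2\nu/b=M_0-M_1$. Hence
$$h_1=\mu/8,\qquad h_2=\mu(1-\theta)/2.\tag{2.6}$$

**The energy.** Write $\int_\omega$ for $\frac2\pi\int_0^\infty d\omega$. Set $g=(J_0+\omega^2)^{-1}$, $G=(J+\omega^2)^{-1}$ and $X_\omega=g^{1/2}Bg^{1/2}$. Define
$$\mathcal F=\mathcal K+\frac\nu2\sum_k\sigma_k^2,\qquad \mathcal K=\int_\omega\mathrm{Tr}[X_\omega-\log(1+X_\omega)].\tag{2.7}$$
The term $\mathcal K$ is nonnegative and convex in $B$. This use of the concavity of $\sqrt{T^2}$ goes back to ref. 4. The gradient of $\mathcal K$ is $\int_\omega(g-G)=J_0^{-1/2}-J^{-1/2}$.

Put $D_k=M_0-M_{kk}$ and $O_k=M_{k,k+1}-M_1$. By (2.4),
$$\frac{\partial\mathcal F}{\partial u_k}=2(u_kD_k+v_kO_k)-\nu\sigma_k,\qquad \frac{\partial\mathcal F}{\partial v_k}=2(v_kD_{k+1}+u_kO_k)-\nu\sigma_k,\tag{2.8}$$
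and these expressions equal $\mu(t_n-t_*)-2S_n$. Thus $\mathcal F$ is the SSH energy of a configuration, up to an additive constant. We call a minimizer of $\mathcal F$ a *ground-state soliton*. Appendix A shows that one exists and that every one is monotone.

## §3. Selfconsistency

Consider a monotone soliton, translated so that $y_{-1}\le0\le y_0$. Monotonicity gives $1-\delta\le t_n\le1+\delta$. Exponential decay makes $B$ trace class. Let $\bar A$, $\bar V$ and $\bar U=\bar V+4\bar A$ be the sums of $A_k$, $V_k$ and $U_k$.

**Proposition 1.** *For $0<\lambda<2/\pi$, every monotone soliton satisfies*
$$\bar V\le-\tfrac13t_*\delta^3,\qquad\bar U\ge3t_*\delta .$$

*Proof.* We derive two identities and two inequalities, and then combine them.

(i) Summing (2.2) gives
$$\bar U=4\delta-4\sum\sigma_k+\sum\sigma_k^2.\tag{3.1}$$

(ii) Multiply $\partial\mathcal F/\partial t_n=0$ by $t_n$ and sum. Since $J$ is quadratic in the $t_n$,
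$$2\,\mathrm{Tr}[(J_0^{-1/2}-J^{-1/2})J]=\nu\sum s_k\sigma_k .$$
For trace-class $B$ we have $\mathcal K=\mathrm{Tr}J_0^{-1/2}B-2\,\mathrm{Tr}(J^{1/2}-J_0^{1/2})$. The left side is therefore $\mathcal K+M_0\bar V+2(M_0-M_1)\bar A$. By (3.1), the right side is $2\nu\delta-\frac\nu2\bar U-\frac\nu2\sum\sigma_k^2$. Using (2.4), we obtain the exact sum rule
$$\bar U+\bar V=4t_*\delta-4\mathcal F/\mu\le4t_*\delta.\tag{3.2}$$

(iii) Let
$$\Phi_k=[\nabla(J_0^{-1/2}-J^{-1/2})\nabla^*]_{kk}=D_k+D_{k+1}+2O_k .$$
We have $g-G=gBg-gBGBg\le gBg$ and $\int_\omega g^2=\frac12J_0^{-3/2}$. By (2.6),
$$\sum\Phi_k\le h_2\bar A+h_1\bar V=\frac\mu8[(1-\theta)\bar U+\theta\bar V].\tag{3.3}$$

(iv) We now bound the same sum from below. Let $\tau_k=\nu\sigma_k/2s_k$. For $k\ge0$ put $r_k=v_k/u_k$ and $d_k=(1-r_k)/(1+r_k)$. Then $d_k$ is nondecreasing and lies in $[0,\delta]$. The vanishing of (2.8) gives $O_k-\tau_k=-r_k(D_{k+1}-\tau_k)$ and
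$$D_k=r_k^2D_{k+1}+(1-r_k^2)\tau_k,\qquad\Phi_k=4\tau_k+d_k(\nabla D)_k.\tag{3.4}$$

Define a running average of $d_k$ by $\bar d_0=0$ and $\bar d_{k+1}=r_k^2\bar d_k+(1-r_k^2)d_k$. Put
$$4\rho_k=\bar d_{k+1}-\bar d_k=(1-r_k^2)(d_k-\bar d_k).$$
By induction, $0\le\bar d_k\le d_k$. Therefore
$$0\le\rho_k\le\frac{(1-r_k)^2}4\le\frac{\delta^2}{(1+\delta)^2},\qquad\sum_{k\ge0}\rho_k\le\frac\delta4 .$$
Since $(\nabla D)_k=(1-r_k^2)(D_{k+1}-\tau_k)$, the second equation of (3.4) can be written
$$\Phi_k=4(1-\rho_k)\tau_k+\bar d_{k+1}D_{k+1}-\bar d_kD_k .$$
The last two terms telescope to zero. The half-line $k<0$ is treated by reflection, which exchanges $u$ and $v$. Hence
$$\sum\Phi_k=\nu\sum\Big[\sigma_k+\frac{\sigma_k^2-2\rho_k\sigma_k}{s_k}\Big].$$
The fraction is negative only if $0<\sigma_k<2\rho_k\le\frac12$, and then $s_k>\frac32$. It is thus at least $-\frac23\rho_k^2$. Together with (3.1), this gives
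$$\sum\Phi_k\ge\nu\big(\delta-\tfrac14\bar U-R\big),\qquad R=\frac{\delta^3}{3(1+\delta)^2}.\tag{3.5}$$

(v) Since $\nu=\mu t_*/2$ and $\theta-t_*=\theta\delta^2$, the bounds (3.3) and (3.5) imply
$$4t_*(\delta-R)\le(1-\theta\delta^2)\bar U+\theta\bar V.\tag{3.6}$$
Insert (3.2) and use (2.5):
$$[1-\theta(1+\delta^2)]\bar V\le-4t_*(\theta\delta^3-R)\le-\frac{2t_*\delta^3}{3(1+\delta)} .$$
By (2.5), the bracket lies in $(0,1)$. This proves the bound on $\bar V$. Returning to (3.6) with $\bar V<0$ and $R\le\delta/12$ proves the bound on $\bar U$. ∎

For weak coupling we write $f\lesssim f'$, or $f=\tilde O(f')$, when $|f|\le C\lambda^{-C}f'$ with an absolute constant $C$. The factor $\lambda^{-C}$ is only a power of $\log(1/\delta)$. Let $\|\cdot\|$ be the $\ell^2$ norm and $\|f\|_\pm=\|J_0^{\pm1/2}f\|$. Then $\|f\|\le2\|f\|_-$, and $\|f\|_+$ is comparable to $\|\nabla f\|+\delta\|f\|$. Put
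$$y_k^*=2\delta\tanh2\delta k,\qquad q_k^*=\delta^2\,\mathrm{sech}^22\delta k .$$

**Proposition 2.** *There is an absolute $\eta>0$ such that, for small $\lambda$ and $w_k=e^{\eta\delta|k|}$, every ground-state soliton satisfies*
$$\|w(q-q^*)\|+\|w(A-t_*q^*)\|+\|w(\sigma-(1-t_*)q^*)\|+\|wV\|_-\lesssim\delta^{5/2},\tag{3.7}$$
$$\bar V=-\frac{2(1-\lambda)(1-2\lambda)}\lambda\,\delta^3+\tilde O(\delta^4).\tag{3.8}$$

The proof is in Appendix B.

The acoustic part of the hopping is $\zeta_n=\frac14(t_{n-1}+2t_n+t_{n+1})-1$. We have
$$4\zeta_{2k}=-\tfrac32\sigma_k-\tfrac12\sigma_{k-1}+\tfrac12(y_k-y_{k-1}),$$
and a similar formula for odd $n$. By (2.2) and (3.7), $y_k-y_{k-1}=4q_k^*$ up to $\tilde O(\delta^{5/2})$ in $\ell^2$. Thus
$$\zeta_n=(\tfrac12-\lambda)\,\delta^2\,\mathrm{sech}^2n\delta,\tag{3.9}$$
with relative error $\tilde O(\delta)$ in $\ell^2$. In the notation of ref. 3, this is $\tilde\zeta=-2\zeta=-(\frac12-\lambda)\delta\Delta_0\,\mathrm{sech}^2(x/\xi)$.

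## §4. Electronic States at the Band Edges

**Theorem 1.** *Let $0<\lambda<2/\pi$. For every monotone soliton, and in particular for every ground-state soliton, $T$ has eigenvalues $0$, $\pm E_g$ and $\pm E_o$ with*
$$0<E_g<\Delta_0,\qquad E_o>2t_0 .$$

*Proof.* We use the usual one-dimensional binding argument [7]. For $f_k=e^{-\kappa|k|}$ and $\kappa\to0$, Proposition 1 gives
$$\langle f,H_gf\rangle\to\bar V<0,\qquad\langle f,H_of\rangle\to-\bar U<0 .$$
Hence $J$ has spectrum both below $4\delta^2$ and above $4$. This spectrum is discrete, and $J>0$. ∎

**Theorem 2.** *For sufficiently small $\lambda$, every ground-state soliton has exactly five eigenvalues, and*
$$E_o-2t_0=t_0\beta^2\delta^2\,[1+\tilde O(\delta)],\qquad\beta=\frac{\sqrt{5-8\lambda}-1}2,\tag{4.1}$$
$$\Delta_0-E_g=\Delta_0\,\frac{(1-\lambda)^2(1-2\lambda)^2}{8\lambda^2}\,\delta^4\,[1+\tilde O(\delta)].\tag{4.2}$$

*Proof.* By (3.7),
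$$u_kv_k=1+\tilde O(\delta^2),\qquad\|w(U-4(1-2\lambda)q^*)\|\lesssim\delta^{5/2}.\tag{4.3}$$
We will use the inequality $\|f\|_\infty^2\le\|f\|\,\|\nabla f\|$.

*Number of levels.* We follow Bargmann's argument [8]. If $f_0=0$, then $f_k^2\le|k|\sum_j(\nabla f)_j^2$, the sum being over the half-line that contains $k$. On each half-line, (3.7) and (4.3) give
$$\sum|k||U_k|=(1-2\lambda)\log2+\tilde O(\delta),\qquad\sum|k||V_k|=\tilde O(\delta).$$
Both sums are smaller than $\inf u_kv_k$. So $H_o$ and $H_g$ are nonnegative on a subspace of codimension one, and each has at most one negative eigenvalue. There are no eigenvalues of $J$ in $[4\delta^2,4]$, because $B$ decays exponentially and the solutions there are asymptotic to free ones.

*Outer level.* Let $H_*=\nabla^*\nabla-4(1-2\lambda)q^*$. By (4.3),
$$|\langle f,(H_o-H_*)f\rangle|\lesssim\delta^2\|\nabla f\|^2+\delta^{5/2}\|f\|_\infty\|f\|\lesssim\delta\,\langle f,(H_*+8\delta^2)f\rangle .$$
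Since $\beta(\beta+1)=1-2\lambda$, the positive function $f_k=\mathrm{sech}^\beta2\delta k$ satisfies
$$(H_*f)_k=[-4\beta^2\delta^2+O(\delta^4)]f_k$$
uniformly in $k$. The lowest eigenvalue of $H_*$ is therefore $-4\beta^2\delta^2+O(\delta^4)$. It follows that $E_o^2=4+4\beta^2\delta^2+\tilde O(\delta^3)$, which is (4.1).

*Gap level.* For $F=f^2-f_0^2$ we have $|F_k|\le|k|^{1/2}\|\nabla F\|$, and so $\|F/w\|_+\le C\|\nabla F\|$. By (3.7),
$$\Big|\sum V_kF_k\Big|\le\|wV\|_-\|F/w\|_+\lesssim\delta^{5/2}\|f\|_\infty\|\nabla f\|\le\delta\|\nabla f\|^2+\delta^4\|f\|_\infty^2 .$$
Thus
$$\langle f,H_gf\rangle=[1+\tilde O(\delta)]\|\nabla f\|^2+\bar Vf_0^2+\tilde O(\delta^4)\|f\|_\infty^2 .$$
By (3.8) and the inequality for $\|f\|_\infty$, this is at least $-\frac14\bar V^2[1+\tilde O(\delta)]\|f\|^2$. The trial function $e^{-|\bar V||k|/2}$ attains this bound to the same accuracy. Hence $E_g^2=4\delta^2-\frac14\bar V^2[1+\tilde O(\delta)]$, and (3.8) gives (4.2). ∎

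## §5. Phase Shift of the Extended States

We keep the hypotheses of Theorem 2. Fix $\gamma>0$ and consider the energy $E^2=4-4b\sin^2(p/2)$ with $p=2\delta\gamma$. Expand a solution of $H_of=(4-E^2)f$ and its flux $uv\nabla f$ in the free waves $e^{\pm ipk}$. Passing through cell $k$ multiplies the two amplitudes by
$$1+\frac{iU_k}{2b\sin p}\begin{pmatrix}1&e^{-2ipk}\\-e^{2ipk}&-1\end{pmatrix}+O(\delta|A_k|).$$
We have $\sum|U_k|/\delta\le C$, $\ \delta\sum|A_k|\lesssim\delta^2$ and $\sum|U_k-4(1-2\lambda)q_k^*|/\delta\lesssim\delta$. Replacing $U$ by $4(1-2\lambda)q^*$ and dropping $A$ therefore changes the ordered product by $\tilde O(\delta)$.

What remains is the Euler scheme, with step $2\delta$, for the scattering amplitudes of
$$-\phi''-\beta(\beta+1)\,\mathrm{sech}^2x\;\phi=\gamma^2\phi .$$
Its error is $O(\delta)$. The outer-edge phase shifts of ref. 3 thus hold on the lattice up to $\tilde O(\delta)$, once $\beta$ is taken from (4.1). In particular, the reflection probability is
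$$\frac{\sin^2\pi\beta}{\sin^2\pi\beta+\sinh^2\pi\gamma}+\tilde O(\delta).$$

## §6. Summary and Discussion

The selfconsistent SSH soliton attracts electrons at all four band edges, at every coupling $0<\lambda<2/\pi$. The three-level scheme of ref. 3 is therefore incomplete. The missing pair is bound by an energy of order $\Delta_0\delta^4/\lambda^2$, which a first-order theory in $\delta$ cannot resolve. Its existence is consistent with the numerical levels of Fu et al.

Since $\delta$ is exponentially small in $1/\lambda$, eqs. (3.9), (4.1) and (4.2) hold to all orders in $\lambda$. The acoustic coefficient is $\frac12-\lambda$, in place of $\frac12$ or $\frac12-\frac78\lambda$. This coefficient can also be read off from the sum rule (3.2), because $\bar V$ and $\mathcal F$ are $\tilde O(\delta^3)$. At $\lambda=0.2$, (4.1) gives $\beta\approx0.42$, against $0.62$ in ref. 3. The leading outer binding energy is then less than half the earlier value.

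The exact count of five is proved only for small $\lambda$, and we have not made that range explicit. Whether further levels appear at intermediate coupling remains open.

## Appendix A: Existence and Monotonicity of the Ground-State Soliton

We need minimality and monotonicity in addition to the existence result of ref. 5. We use the minimum-maximum argument of Aubry-Mather theory [9].

Take the Schur complement of $T-i\omega$ on the sites $n$ and $n+1$. This gives
$$S_n=\int_\omega\frac{t_n}{t_n^2+L_n^-L_n^+},\qquad L_n^\pm=\omega+\cfrac{t_{n\pm1}^2}{\omega+\cfrac{t_{n\pm2}^2}{\omega+\cdots}}.$$
For $m\ne n$, the derivative $\partial S_n/\partial t_m$ thus has the strict sign $(-1)^{n-m}$. In the variables $x_n=(-1)^nt_n$, all mixed second derivatives of $\mathcal F$ are negative. Writing $\vee$ and $\wedge$ for the pointwise maximum and minimum, we get
$$\mathcal F(x\vee x')+\mathcal F(x\wedge x')\le\mathcal F(x)+\mathcal F(x'),\tag{A.1}$$
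with strict inequality unless $x$ and $x'$ are ordered. Apply this to a minimizer $x$ and its translate $x'_n=x_{n+2}$. They must be ordered, and the limits at infinity force $x'\ge x$. Every minimizer is therefore monotone.

Let $x_n^\pm=(-1)^n\pm\delta$ be the dimerized states. Formula (2.7) also applies to their finite perturbations, and $\mathcal F(x^\pm)=0$. Let $\mathcal S_N$ be the set of configurations equal to $x^-$ for $n<-N$ and to $x^+$ for $n>N$.

For $x\in\mathcal S_N$, put $h=(x-x^+)_+$. Then $x-h\le x^+$, with equality on the support of $h$. The sign of the mixed derivatives gives
$$\mathcal F(x)-\mathcal F(x-h)\ge\mathcal F(x^++h)-\mathcal F(x^+)\ge0 .$$
The same holds for truncation at $x^-$. So $\mathcal F$ has a minimizer on $\mathcal S_N$ in the compact set $x^-\le x\le x^+$. For this minimizer, $x\wedge x'$ lies in $\mathcal S_N$ and $x\vee x'$ lies in the translate of $\mathcal S_N$. Equality must then hold in (A.1), so the minimizer is monotone.

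Translate these minimizers so that $y_{-1}\le0\le y_0$. By density, their energies tend to $\inf\mathcal F$. The range $1\le\omega\le2$ in (2.7) gives $\mathcal K\ge c\|B\|_{HS}^2$, where HS denotes the Hilbert-Schmidt norm. Hence $\sigma$, $A$ and $q$ are bounded in $\ell^2$. So is $2\delta-|y|$, which lies between $0$ and $2q/\delta$.

A subsequence therefore converges pointwise to a configuration, with $B$ and $\sigma$ converging weakly. Since $\mathcal F$ is convex in $(B,\sigma)$, the limit is a minimizer.

## Appendix B: Proof of Proposition 2

### B.1 Norms

For $B=\nabla^*A\nabla+V$, put $\|B\|_H^2=\int_\omega\|X_\omega\|_{HS}^2$.

If $A=0$, this is a Fourier multiplier acting on $V$. Its symbol is the $p'$-average of $[\Omega_1\Omega_2(\Omega_1+\Omega_2)]^{-1}$, where $\Omega_1=\Omega(p')$ and $\Omega_2=\Omega(p'+p)$. Restricting to $|p'|\le\Omega(p)$ bounds the symbol below by $c/\Omega(p)^2$. The inequality $\Omega_1+\Omega_2\ge\Omega(p)$ bounds it above by $2M_0/\Omega(p)^2$.

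If $V=0$, then $\|X_\omega\|_{HS}\le C\|A\|/(1+\omega^2)$. In general, $\|B\|_H\ge c\|B\|_{HS}\ge c\|A\|$. The triangle inequality now gives
$$\|B\|_H\lesssim\|A\|+\|V\|_-\lesssim\|B\|_H.\tag{B.1}$$
Moreover $X_\omega=(J_0g)^{1/2}X_0(J_0g)^{1/2}$. Here $J_0g\le1$, and $J_0g\ge\frac45$ for $\omega\le\delta$. Treating $A$ and $V$ separately, we find
$$\|X_\omega\|_{HS}\le\|X_0\|_{HS}\lesssim\|A\|+\delta^{-1/2}\|V\|_-.\tag{B.2}$$

### B.2 Energy bound

As a trial state we take the reflectionless kink of the exactly soluble Peierls chain [10]:
$$u_kv_k=b,\qquad \frac{u_k}{v_k}=\frac{z^{k+1}+z^{-k-1}}{z^k+z^{-k}} .$$
It has $B=0$ and $0\le\sigma_k\le2\delta^2$. The identity (3.1), which does not use selfconsistency, gives $\sum\sigma_k\le2\delta$. A ground-state soliton therefore has $\mathcal F\le2\nu\delta^3$.

If the operator norm of $X_0$ exceeded $\frac12$, the range $\omega\le\delta$ would give $\mathcal K\ge c\delta$, a contradiction. So $X_\omega$ has norm at most $\frac12$ for all $\omega$, and $\mathcal K\ge c\|B\|_H^2$. By (2.2), (B.1) and (B.2),
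$$\|A\|+\|V\|_-+\|\sigma\|+\|q\|\lesssim\delta^{3/2},\qquad\|X_0\|_{HS}\lesssim\delta.\tag{B.3}$$

### B.3 Profile and forces

For now use the bounded weight $w_k=e^{\eta\delta\min(|k|,L)}$, with $\eta\le\frac12$. All estimates will be uniform in $L$. Put
$$P=\|wq\|+\|w\sigma\|+\|wA\|+\|wV\|_-,\qquad N=\|w(A-t_*q)\|+\|wV\|_- .$$

Let $e=sy/2-y^*$ and $c_k=(y_k+y_k^*)/2$. We have $y_k^*-y_{k-1}^*=2(q_k^*+q_{k-1}^*)+O(\delta^2q_k^*)$. Subtracting this from (2.2) gives
$$(1+c_k)e_k=(1-c_{k-1})e_{k-1}+V_k+O\big(\delta^2(q_k^*+|\sigma_k|+|\sigma_{k-1}|)\big).$$
The sign change of $y$ and (2.2) give $|e_0|,|e_{-1}|\le|V_0|+8\delta^2$. For $k\ge0$ we have $y_k^*/2\le c_k\le2\delta$, so the propagator from $j$ to $k\ge j$ is at most $Ce^{-\delta(k-j)}$. The same bound holds backwards for $k<0$. Hence
$$\|w(y-y^*)\|\lesssim\delta^{3/2}+\delta^{-1}\|wV\|+\delta\|w\sigma\|.\tag{B.4}$$
Now $|q-q^*|\le\delta|y-y^*|$ and $|\sigma|\le2(|q|+|A|)$. Also $|\nabla q|\le\delta|\nabla y|$, and $\nabla y$ is controlled by (2.2). Therefore
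$$P\lesssim\delta^{3/2}+N,\qquad\|w\nabla q\|\lesssim\delta P.\tag{B.5}$$

For $k\ge0$, the recursion (3.4) gives $D=\Lambda[(1-r^2)\tau]$, where $\Lambda_{kj}=\prod_{i=k}^{j-1}r_i^2$ for $j\ge k$. By (B.3), only $\tilde O(1/\delta)$ cells have $|y_i|\le\delta$. On the other cells $r_i^2\le1-c\delta$. The row and column sums of $\Lambda$ are thus $\tilde O(1/\delta)$. Since $w_k\le w_j$, Schur's test gives
$$\|w\Lambda f\|\lesssim\delta^{-1}\|wf\|.\tag{B.6}$$
We have $1-r^2\le4\delta$ and $4\tau=\nu(q-A)[1+O(\delta)]$. Equation (3.4) and its reflection then yield
$$\|wD\|_++\|w(\Phi-\nu(q-A))\|\lesssim\delta P.\tag{B.7}$$

### B.4 Closing the estimate

For a test matrix $\dot B=\nabla^*\dot A\nabla+\dot V$, the resolvent identity gives
$$\sum(\Phi_k\dot A_k+D_k\dot V_k)=\int_\omega\mathrm{Tr}[gBg\dot B-gB(g-G)\dot B].\tag{B.8}$$
Let
$$A'=A-t_*q,\quad B'=\nabla^*A'\nabla+V,\quad m=w^{1/2},\quad\tilde B=mB'm,$$
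and choose $\dot B=wB'w$. Then
$$\dot A_k=w_kw_{k+1}A'_k,\qquad\dot V_k=w_k^2V_k+O\big(\delta w_k^2(|A'_k|+|A'_{k-1}|)\big).$$
Analogous formulas hold for $\tilde B$ and $mBm$. By (B.1),
$$\|\dot A/w\|+\|\dot V/w\|_-\lesssim N,\qquad N\lesssim\|\tilde B\|_H\lesssim N,\qquad\|mBm\|_H\lesssim P .$$

We use conjugation by the weight, as in ref. 11. For any bounded sequence $\chi$, the identity $f_{k+1}f'_k-f_kf'_{k+1}=(\nabla f)_kf'_k-f_k(\nabla f')_k$ gives
$$|\langle f,(m^{\pm1}\nabla^*\chi\nabla m^{\mp1}-\nabla^*\chi\nabla)f'\rangle|\le C\eta\|\chi\|_\infty\|f\|_+\|f'\|_+ .$$
Take $\chi=b$ and $\chi=A$, and use (B.3). For a small absolute $\eta$ we obtain
$$m^{\pm1}gm^{\mp1}=g^{1/2}[1+O(\eta)]g^{1/2},\qquad m^{-1}(g-G)m=g^{1/2}\tilde O(\delta)g^{1/2},$$
where the errors are in operator norm. Consequently
$$\int_\omega\mathrm{Tr}[gB'g\dot B]=\int_\omega\mathrm{Tr}[(mgm^{-1})\tilde B(m^{-1}gm)\tilde B]\ge\tfrac12\|\tilde B\|_H^2 .$$
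The same rearrangement bounds the last term of (B.8) by $\tilde O(\delta)\|mBm\|_H\|\tilde B\|_H\lesssim\delta PN$.

The remaining part of $B$, namely $t_*\nabla^*q\nabla$, contributes
$$t_*\sum_k[(W_2*q)_k\dot A_k+(W_1*q)_k\dot V_k],$$
where $W_2(k)=\int_\omega(\nabla g\nabla^*)_{k0}^2$ and $W_1(k)=\int_\omega(g\nabla^*)_{k0}^2$. These kernels have sums $h_2$ and $h_1$.

Explicitly, $g_{kl}=e^{-\kappa|k-l|}/(2b\sinh\kappa)$, where $4b\sinh^2(\kappa/2)=4\delta^2+\omega^2$ and $\kappa\ge2\delta$. Hence
$$|(\nabla g\nabla^*)_{k0}|=b^{-1}\tanh(\kappa/2)e^{-\kappa|k|}\ \ (k\ne0),\qquad|(g\nabla^*)_{k0}|\le Ce^{-\kappa\max(|k|,1)} .$$
It follows that $\sum e^{\delta|k|}[|k|W_2(k)+W_1(k)]\lesssim1$. By (B.5),
$$\|w(W_2*q-h_2q)\|+\|w(W_1*q)\|_+\lesssim\delta P .$$

Finally, (2.6) gives $\nu(q-A)-t_*h_2q=-\nu A'+\nu\theta\delta^2q$. Inserting these estimates and (B.7) into (B.8), we obtain
$$\tfrac12\|\tilde B\|_H^2+\nu\sum A'_k\dot A_k\lesssim\delta PN .$$
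The sum on the left is nonnegative, so $N\lesssim\delta P\lesssim\delta^{5/2}+\delta N$. Since $N$ is finite and $\delta\lambda^{-C}\to0$, we conclude that $N\lesssim\delta^{5/2}$.

Now let $L\to\infty$. Equation (B.4) gives $\|w(y-y^*)\|\lesssim\delta^{3/2}$, and (3.7) follows with the help of (2.2).

### B.5 The sum of $V$

Put $\tau^*=\nu(1-t_*)q^*/4$. By (3.7), $\|w(\tau-\tau^*)\|\lesssim\delta^{5/2}$. For $k\ge0$ we have
$$\nabla q^*=-2y^*q^*+O(\delta^2q^*),\qquad1-r^2=2y+O(\delta^2).$$
Therefore $\tau^*/2$ satisfies the first equation of (3.4), with a residual of weighted norm $\tilde O(\delta^{7/2})$. By (B.6) and reflection, $\|w(D-\tau^*/2)\|\lesssim\delta^{5/2}$.

We also have $\|1/w\|\le C\delta^{-1/2}$ and $\sum q_k^*=\delta+O(\delta^2)$. By (2.4), $\nu(1-t_*)=t_*(M_0-M_1)=2t_*/\pi+\tilde O(\delta^2)$. Hence
$$\sum D_k=\frac{t_*\delta}{4\pi}+\tilde O(\delta^2),\qquad\bar A=t_*\delta+\tilde O(\delta^2).$$

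Taking $\dot B=1$ in (B.8) gives
$$\sum D_k=h_0\bar V+h_1\bar A-\int_\omega\mathrm{Tr}(gBGBg).$$
By (B.2) and (3.7), $\|X_0\|_{HS}\lesssim\delta^{3/2}$. The last term is therefore at most
$$2\|X_0\|_{HS}^2\int_\omega(4\delta^2+\omega^2)^{-1}\lesssim\delta^2 .$$
Since $h_1=1/(4\pi\lambda)$ and $h_0=[1+\tilde O(\delta^2)]/(8\pi\delta^2)$, we obtain
$$\bar V=2t_*(1-1/\lambda)\,\delta^3+\tilde O(\delta^4),$$
which is (3.8). ∎

## References

1) W. P. Su, J. R. Schrieffer and A. J. Heeger: Phys. Rev. Lett. **42** (1979) 1698; Phys. Rev. B **22** (1980) 2099.
2) H. Takayama, Y. R. Lin-Liu and K. Maki: Phys. Rev. B **21** (1980) 2388.
3) R. Shirasaki: arXiv:cond-mat/9509050. The results of Maki, of Kurita, Ono and Wada, and of Fu et al. are quoted from this paper.
4) T. Kennedy and E. H. Lieb: Phys. Rev. Lett. **59** (1987) 1309.
5) M. Garcia Arroyo and É. Séré: *Existence of kink solutions in a discrete model of the polyacetylene molecule*, hal-00769075.
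6) D. Gontier, A. E. K. Kouande and É. Séré: *Exponential decay of the critical points in a discrete model of polyacetylene*, arXiv:2308.00145. Their units correspond to $t_*=1$.
7) B. Simon: Ann. Phys. **97** (1976) 279.
8) V. Bargmann: Proc. Natl. Acad. Sci. USA **38** (1952) 961.
9) S. Aubry and P. Y. Le Daeron: Physica D **8** (1983) 381.
10) S. A. Brazovskii, I. E. Dzyaloshinskii and I. M. Krichever: Sov. Phys. JETP **56** (1982) 212.
11) J. M. Combes and L. Thomas: Commun. Math. Phys. **34** (1973) 251.
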